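\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Spectral triples via the Poisson kernel]{Spectral triples on crossed
products by an endomorphism via the Poisson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

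\begin{abstract}
Let $\alpha$ be a unital injective endomorphism of a $C^*$-algebra $\cA$.
Aiello, Guido and Isola proved that a Lip-semibounded semifinite spectral
triple of dimension $p$ on the inductive limit $\cA_\infty$ yields one of
dimension $p+1$ on a universal crossed product $\cA\rtimes_\alpha\N$. A short,
self-contained proof is given, which includes the construction of the crossed
product. The universal property is reduced to a telescoping sum by means of
Popescu's Poisson kernel, and the dimension is computed by the integral test.
\end{abstract}

\maketitle

\section{Introduction}

Spectral triples on crossed products by groups were constructed in
\cite{BMR,HSWZ,Pat} for equicontinuous actions, and twisted triples are
available for more general actions \cite{IoMa,Lat}. Aiello, Guido and Isola
\cite{AGI} treated a single unital injective endomorphism $\alpha$ of a
$C^*$-algebra $\cA$. They extend $\alpha$ to an automorphism of an inductive
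limit $\cA_\infty$, as in \cite{Cuntz,Stacey}, and introduce a universal algebra
$\cA\rtimes_\alpha\N$ generated by $\cA$ and an isometry. Their main theorem
turns a semifinite spectral triple of dimension $p$ on $\cA_\infty$ into one of
dimension $p+1$ on $\cA\rtimes_\alpha\N$, provided that the commutators of the
Dirac operator with $\alpha^{-n}(a)$, $n\ge0$, are uniformly bounded for each
smooth element $a$.

Our purpose is to prove this theorem, under the same hypotheses and with the
same triple, from the elementary theory of $C^*$-algebras and the spectral
theorem.

The difficulty lies in comparing the universal algebra with the concrete one on
which the Dirac operator is defined. In \cite{AGI} a covariant representation is
dilated to an inductive limit of Hilbert spaces. A spectral family on that space
gives a representation of the auxiliary algebra
$(\cA_\infty\otimes C_0(\Z\cup\{+\infty\}))\rtimes\Z$, which is identified with
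a concrete algebra by the amenability of $\Z$, and this representation is then
restricted and compressed. The dimension is obtained from results on generalized
singular values and on tensor products of semifinite triples.

Another route is known when $\alpha$ is an automorphism. The crossed product is
then a Toeplitz algebra in the sense of Pimsner and Voiculescu \cite{PV}, see
also \cite{KhSk,AdZa}, and its universal property is a case of
\cite[Theorem 3.4]{Pim} and of \cite[Theorem 2.1]{FoRa}. The proof in
\cite{FoRa} averages over the gauge action, computes norms in the fixed point
algebra, and shows that the expectation is spatially implemented.

The argument below needs none of these tools. It has three steps.

The first step, Proposition \ref{extension}, extends a covariant representation
$(\rho,W)$ from $\cA$ to $\cA_\infty$ on the same Hilbert space, by sending
$\alpha^{-n}(a)$ to $W^{*n}\rho(a)W^n$. This formula is familiar for unitary
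$W$, see e.g.\ \cite[Section 3]{Kak}. It also works for the isometries
considered here, so no dilation is required.

The second step, Proposition \ref{inequality}, is a norm inequality, proved by
writing down an explicit isometry into the space of a regular representation.
The isometry is the Poisson kernel of the contraction $rW$. Both the kernel and
the idea of letting $r\to1$ to get inequalities of von Neumann type are taken
from Popescu \cite{Pop}; see \cite{MuSo,SkZa} for correspondences and
higher-rank graphs. What we add is the observation that, after the first step,
this device settles the whole universal problem of \cite{AGI}. It does so for
every faithful representation of $\cA_\infty$ (Theorem \ref{universal}). Hence
it also gives the identity $\cA\rtimes_\alpha\N=\cA_\infty\rtimes_\alpha\N$ and
the faithfulness required of a spectral triple.

In the third step we write the Dirac operator of \cite{AGI}, which is modelled
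on those of \cite{BMR,HSWZ}, as a direct sum $\bigoplus_n(D+n\Gamma)$. The
integral test compares its zeta function at $s$ with that of $D$ at $s-1$, and
the main result, Theorem \ref{main}, follows.

\section{Crossed products by an endomorphism}

\subsection{Preliminaries}

Throughout, $\N=\{0,1,2,\dots\}$, $\cA$ is a non-zero unital $C^*$-algebra, and
$\alpha$ is a unital injective $*$-endomorphism of $\cA$. All representations
are unital.

\smallskip
\textbf{Inductive limit}. Let $\cA_\infty$ be the limit of the sequence
$\cA\xrightarrow{\alpha}\cA\xrightarrow{\alpha}\cdots$. We identify $\cA$ with
the image of the first term. Then $\alpha$ extends to an automorphism
$\alpha_\infty$ of $\cA_\infty$, and the images of the successive terms are the
algebras $\cA_n=\alpha_\infty^{-n}(\cA)$, $n\in\N$. They increase with $n$ and
have dense union. We usually write $\alpha$ for $\alpha_\infty$.

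\smallskip
\textbf{Regular representation}. If $\sigma$ is a representation of $\cA_\infty$
on $\cK$, we define a representation $\wt\sigma$ and an isometry $S$ on
$\ell^2(\N,\cK)$ by
\[
(\wt\sigma(x)\xi)_n=\sigma(\alpha^{-n}(x))\xi_n,\qquad
S(\xi_0,\xi_1,\dots)=(0,\xi_0,\xi_1,\dots).
\]
They satisfy $\wt\sigma(x)S=S\wt\sigma(\alpha^{-1}(x))$ for all
$x\in\cA_\infty$.

\subsection{The definition of the crossed product}

The next two definitions are those of \cite[Section 2.2]{AGI}.

\begin{definition}
A \emph{covariant representation} $(\cK,\rho,W)$ of $(\cA,\alpha)$ consists of a
representation $\rho$ of $\cA$ and an isometry $W$ on a Hilbert space $\cK$ such
that
\begin{equation}\label{cov}
\rho(\alpha(a))W=W\rho(a),\qquad [W^kW^{*k},\rho(a)]=0,
\qquad a\in\cA,\ k\in\N.
\end{equation}
\end{definition}

\begin{definition}\label{crossed}
The \emph{crossed product} $\cA\rtimes_\alpha\N$ is a unital $C^*$-algebra $\cB$,
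equipped with a unital embedding $\iota:\cA\to\cB$ and an isometry $t\in\cB$,
with the following properties:
\begin{enumerate}
\item $\iota(\cA)$ and $t$ generate $\cB$;
\item the pair $(\iota,t)$ satisfies the relations \eqref{cov};
\item each covariant representation $(\cK,\rho,W)$ of $(\cA,\alpha)$ is of the
form $\rho=\widehat\rho\circ\iota$, $W=\widehat\rho(t)$, for some representation
$\widehat\rho$ of $\cB$ on $\cK$.
\end{enumerate}
\end{definition}

These properties determine $(\cB,\iota,t)$ up to isomorphism. Both definitions
also apply to $(\cA_\infty,\alpha)$, where covariance is equivalent to
\begin{equation}\label{covinf}
\rho(x)W=W\rho(\alpha^{-1}(x)),\qquad
W^*\rho(x)=\rho(\alpha^{-1}(x))W^*,\qquad x\in\cA_\infty.
\end{equation}
Indeed, each of these relations follows from the other by taking adjoints, and
together they give
$W^kW^{*k}\rho(x)=W^k\rho(\alpha^{-k}(x))W^{*k}=\rho(x)W^kW^{*k}$. In particular,
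the regular pairs $(\wt\sigma,S)$ are covariant.

\subsection{Construction of the universal object}

We first pass from $\cA$ to $\cA_\infty$.

\begin{proposition}\label{extension}
If $(\cK,\rho,W)$ is a covariant representation of $(\cA,\alpha)$, then $\rho$
extends to a representation of $\cA_\infty$ on $\cK$ which satisfies
\eqref{covinf}.
\end{proposition}

\begin{proof}
For $x\in\cA_n$ put $\rho_n(x)=W^{*n}\rho(\alpha^n(x))W^n$. Since $W^nW^{*n}$
commutes with $\rho(\cA)$, this is a representation of $\cA_n$. Since
$W^*\rho(\alpha(a))W=\rho(a)$ for $a\in\cA$, the map $\rho_{n+1}$ extends
$\rho_n$. Being contractive, the $\rho_n$ define a representation of
$\cA_\infty$, which we still call $\rho$. For $x\in\cA_{n+1}$ we have
$W^*\rho_n(\alpha(x))W=\rho_{n+1}(x)$, so by continuity
\[
W^*\rho(\alpha(x))W=\rho(x),\qquad x\in\cA_\infty.
\]
Let $T=\rho(\alpha(x))W-W\rho(x)$. Expanding $T^*T$ and using the last identity,
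we find
\[
T^*T=\rho(x^*x)-\rho(x^*)\rho(x)-\rho(x^*)\rho(x)+\rho(x^*x)=0.
\]
Thus $T=0$ for every $x$, which gives \eqref{covinf}.
\end{proof}

Next we show that a regular representation dominates every covariant one.

\begin{proposition}\label{inequality}
Let $\pi$ be a faithful representation of $\cA_\infty$, and let $(\cK,\rho,W)$ be
a covariant representation of $(\cA_\infty,\alpha)$. For every finitely supported
family $(x_{mn})_{m,n\in\N}$ in $\cA_\infty$,
\[
\Big\|\sum_{m,n}W^m\rho(x_{mn})W^{*n}\Big\|
\le\Big\|\sum_{m,n}S^m\wt\rho(x_{mn})S^{*n}\Big\|
\le\Big\|\sum_{m,n}S^m\wt\pi(x_{mn})S^{*n}\Big\|.
\]
\end{proposition}

\begin{proof}
For $0<r<1$, define the Poisson kernel $K_r:\cK\to\ell^2(\N,\cK)$ by
\[
(K_r\xi)_n=r^n(1-r^2WW^*)^{1/2}W^{*n}\xi.
\]
The numbers $\|(K_r\xi)_n\|^2=\|r^nW^{*n}\xi\|^2-\|r^{n+1}W^{*(n+1)}\xi\|^2$ add
up to $\|\xi\|^2$, so $K_r$ is an isometry. Moreover,
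\[
S^*K_r=rK_rW^*,\qquad \wt\rho(x)K_r=K_r\rho(x).
\]
The first identity is read off from the definition. The second holds because
$WW^*$ commutes with $\rho(\cA_\infty)$ and
$\rho(\alpha^{-n}(x))W^{*n}=W^{*n}\rho(x)$. Consequently
\begin{equation}\label{poisson}
K_r^*\Big(\sum_{m,n}S^m\wt\rho(x_{mn})S^{*n}\Big)K_r
=\sum_{m,n}r^{m+n}\,W^m\rho(x_{mn})W^{*n}.
\end{equation}
Taking norms and letting $r\to1$ proves the first inequality.

For any representation $\sigma$ of $\cA_\infty$, the operator
$\sum S^m\wt\sigma(x_{mn})S^{*n}$ has matrix entries $\sigma(y_{jk})$, where
$y_{jk}=\sum_{l=0}^{\min(j,k)}\alpha^{-l}(x_{j-l,k-l})$ does not depend on
$\sigma$. Its norm is therefore $\sup_N\|(\sigma(y_{jk}))_{j,k<N}\|$. Applied
entrywise, $\rho$ and $\pi$ are $*$-homomorphisms on $M_N(\cA_\infty)$. The former
is contractive and the latter, being injective, is isometric. This proves the
second inequality.
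\end{proof}

\begin{theorem}\label{universal}
Let $\pi$ be any faithful representation of $\cA_\infty$, and let $\cB_\pi$ be the
$C^*$-algebra generated by $\wt\pi(\cA)$ and $S$. Then
$(\cB_\pi,\wt\pi|_\cA,S)$ is the crossed product $\cA\rtimes_\alpha\N$, and
$(\cB_\pi,\wt\pi,S)$ is the crossed product $\cA_\infty\rtimes_\alpha\N$.
\end{theorem}

\begin{proof}
The representation $\wt\pi$ contains $\pi$, so it is faithful. The identity
$\wt\pi(\alpha^{-n}(a))=S^{*n}\wt\pi(a)S^n$ shows that
$\wt\pi(\cA_\infty)\subset\cB_\pi$. Thus properties (1) and (2) of Definition
\ref{crossed} hold for both systems. By Proposition \ref{extension}, it suffices
to check (3) for a covariant representation $(\cK,\rho,W)$ of
$(\cA_\infty,\alpha)$. From \eqref{covinf} and $W^*W=1$ we get
\[
W^m\rho(x)W^{*n}\cdot W^k\rho(y)W^{*l}=
\begin{cases}
W^{m+k-n}\rho(\alpha^{n-k}(x)y)W^{*l},& k\ge n,\\
W^m\rho(x\alpha^{k-n}(y))W^{*(l+n-k)},& k\le n,
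\end{cases}
\]
and the same rule holds for $(\wt\pi,S)$. Hence the finite sums
$\sum S^m\wt\pi(x_{mn})S^{*n}$ form a dense $*$-subalgebra of $\cB_\pi$. On it,
the map
\[
\sum_{m,n}S^m\wt\pi(x_{mn})S^{*n}\longmapsto\sum_{m,n}W^m\rho(x_{mn})W^{*n}
\]
is well defined and contractive by Proposition \ref{inequality}, and it preserves
products and adjoints. Its continuous extension is the required $\widehat\rho$.
\end{proof}

\begin{remark}
If $\pi$ is the universal representation, then $\wt\pi$ and $S$ are the
compressions to the non-negative indices of the regular covariant pair for
$\cA_\infty\rtimes_\alpha\Z$. So $\cB_\pi$ is the algebra $C^*(\cA,\alpha,\N)$ of
\cite{AGI}, and Theorem \ref{universal} contains the existence theorem of
\cite[Section 2.3]{AGI}.
\end{remark}

\subsection{An example: the Toeplitz algebra}

For $\cA=\C$, Theorem \ref{universal} is Coburn's result that the unilateral
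shift is the universal isometry \cite{Cob}. If in addition $W$ is a scalar $z$ of
modulus one, then $K_r1$, seen in the Hardy space, is the function
$w\mapsto\sqrt{1-r^2}/(1-r\bar zw)$. Its squared modulus on the circle is the
classical Poisson kernel at $rz$, and \eqref{poisson} reduces, for Toeplitz
operators with trigonometric polynomial symbol, to the Poisson integral formula.

\section{Semifinite spectral triples}

Let $\cM\subset\cB(\cH)$ be a von Neumann algebra with a normal semifinite
faithful trace $\tau$, and let $D$ be a self-adjoint operator affiliated with
$\cM$. For $R,s>0$ we set
\[
\Lambda_R(D)=\tau\big(\chi_{[0,R^2)}(D^2)\big),\qquad
\zeta_D(s)=\tau\big((1+D^2)^{-s/2}\big).
\]
We call $x\in\cM$ \emph{Lipschitz} for $D$ if $x\Dom D\subset\Dom D$ and $[D,x]$
is bounded. In that case the closure of $[D,x]$ lies in $\cM$, because it
commutes with the unitaries of $\cM'$. By the Leibniz rule, the Lipschitz
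operators form an algebra. The following notions are as in
\cite[Section 3]{AGI}.

\begin{definition}
A \emph{semifinite spectral triple} $(\cL,\cH,D;\cM,\tau)$ on a unital
$C^*$-algebra consists of $\cM,\tau,D$ as above, with $\cH$ separable and $D$
unbounded, a faithful representation $\pi$ of the algebra with range in $\cM$,
and a dense unital $*$-subalgebra $\cL$, such that
\begin{enumerate}
\item $\Lambda_R(D)<\infty$ for all $R>0$, that is, $(1+D^2)^{-1}$ is
$\tau$-compact;
\item $\pi(a)$ is Lipschitz for all $a\in\cL$.
\end{enumerate}
The triple is \emph{even} if it comes with a grading, namely a self-adjoint
unitary $\Gamma\in\cM$ which commutes with the range of $\pi$ and satisfies
$D\Gamma=-\Gamma D$. Otherwise it is \emph{odd}. It is \emph{finitely summable}
if $\zeta_D(s)<\infty$ for some $s>0$, and the infimum of such $s$ is its
\emph{dimension}.
\end{definition}

\begin{definition}
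Given a semifinite spectral triple on $\cA_\infty$, the automorphism
$\alpha_\infty$ is \emph{Lip-semibounded} if $\alpha(\cL)\subset\cL$ and, for
each $a\in\cL$, the operators $\pi(\alpha^{-n}(a))$, $n\in\N$, are Lipschitz with
\[
\sup_{n\in\N}\|[D,\pi(\alpha^{-n}(a))]\|<\infty.
\]
\end{definition}

\subsection{The Dirac operator and its dimension}

Given an even triple with grading $\Gamma$, set
\begin{equation}\label{data}
\begin{aligned}
\cH_\rtimes&=\ell^2(\N,\cH)=\cH\otimes\ell^2(\N),&\qquad
D_\rtimes&=\bigoplus_{n\in\N}(D+n\Gamma),\\
\cM_\rtimes&=\cM\mathbin{\bar\otimes}\cB(\ell^2(\N)),&
\tau_\rtimes&=\tau\otimes\Tr.
\end{aligned}
\end{equation}
The domain of $D_\rtimes$ consists of the $\xi\in\cH_\rtimes$ such that
$\xi_n\in\Dom D$ for all $n$ and $\sum_n\|(D+n\Gamma)\xi_n\|^2<\infty$.

\begin{proposition}\label{dimension}
The operator $D_\rtimes$ is self-adjoint and affiliated with $\cM_\rtimes$, and
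$\Lambda_R(D_\rtimes)<\infty$ for all $R>0$. Moreover,
$\zeta_{D_\rtimes}(s)<\infty$ if and only if $s>1$ and $\zeta_D(s-1)<\infty$.
\end{proposition}

\begin{proof}
Each $D+n\Gamma$ is a bounded self-adjoint perturbation of $D$, so the direct sum
is self-adjoint. It commutes with the unitaries of $\cM_\rtimes'=\cM'\otimes1$,
so it is affiliated with $\cM_\rtimes$. Since $\Gamma$ anticommutes with $D$, we
have $(D+n\Gamma)^2=D^2+n^2$. Hence, for every bounded Borel function $f\ge0$,
\[
\tau_\rtimes(f(D_\rtimes^2))=\sum_{n\in\N}\tau(f(D^2+n^2)).
\]
For $f=\chi_{[0,R^2)}$ only the terms with $n<R$ survive, and so
$\Lambda_R(D_\rtimes)\le\lceil R\rceil\Lambda_R(D)<\infty$.

Now let $c_s=\int_0^\infty(1+u^2)^{-s/2}\,du$, which is finite exactly when
$s>1$. For $\lambda\ge1$ and $s>0$, the integral test gives
\[
c_s\lambda^{1-s}\le\sum_{n\in\N}(\lambda^2+n^2)^{-s/2}
\le\lambda^{-s}+c_s\lambda^{1-s}\le(1+c_s)\lambda^{1-s}.
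\]
Integrate in $\lambda$ against the non-zero measure
$E\mapsto\tau\big(\chi_E((1+D^2)^{1/2})\big)$ on $[1,\infty)$. By monotone
convergence the series integrates to $\zeta_{D_\rtimes}(s)$. Thus
$\zeta_{D_\rtimes}(s)=\infty$ for $s\le1$, while for $s>1$
\[
c_s\,\zeta_D(s-1)\le\zeta_{D_\rtimes}(s)\le(1+c_s)\,\zeta_D(s-1).\qedhere
\]
\end{proof}

\subsection{The triple on the crossed product}

We can now prove the main theorem of \cite[Section 3.2]{AGI}.

\begin{theorem}\label{main}
Let $\alpha$ be a unital injective $*$-endomorphism of a unital $C^*$-algebra
$\cA$. Suppose that $\cA_\infty$ carries a semifinite spectral triple
$(\cL,\cH,D;\cM,\tau)$ of dimension $p$ for which $\alpha_\infty$ is
Lip-semibounded. Then $\cA\rtimes_\alpha\N$ carries a semifinite spectral triple
$(\cL_\rtimes,\cH_\rtimes,D_\rtimes;\cM_\rtimes,\tau_\rtimes)$ of dimension $p+1$
and of the opposite parity.
\end{theorem}

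\begin{proof}
Assume first that the triple is even, with representation $\pi$ and grading
$\Gamma$, and take the data \eqref{data}. By Theorem \ref{universal},
$\cA\rtimes_\alpha\N$ acts faithfully on $\cH_\rtimes$ as the algebra $\cB_\pi$
generated by $\wt\pi(\cA_\infty)$ and $S$. These generators belong to
$\cM_\rtimes$. The $*$-algebra $\cL_\rtimes$ generated by $\wt\pi(\cL)$ and $S$ is
unital and dense in $\cB_\pi$. For $a\in\cL$ and $\xi\in\Dom D_\rtimes$, the
components of $\wt\pi(a)\xi$, $S\xi$ and $S^*\xi$ lie in $\Dom D$, and
\begin{align*}
(D+n\Gamma)(\wt\pi(a)\xi)_n
 &=(\wt\pi(a)D_\rtimes\xi)_n+[D,\pi(\alpha^{-n}(a))]\xi_n,\\
(D+n\Gamma)(S\xi)_n&=(SD_\rtimes\xi)_n+\Gamma(S\xi)_n,\\
(D+n\Gamma)(S^*\xi)_n&=(S^*D_\rtimes\xi)_n-\Gamma(S^*\xi)_n.
\end{align*}
In each line the last term is the $n$-th component of a bounded operator applied
to $\xi$; in the first line this is the Lip-semiboundedness hypothesis. Therefore
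$\wt\pi(a)$, $S$ and $S^*$ preserve $\Dom D_\rtimes$ and are Lipschitz for
$D_\rtimes$, and so is every element of $\cL_\rtimes$. Proposition
\ref{dimension} gives the remaining conditions and shows that the dimension is
$p+1$.

If the triple is odd, let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the
Pauli matrices and $\tr$ the normalized trace on $M_2(\C)$. Then
\[
(\cL,\ \cH\otimes\C^2,\ D\otimes\varepsilon_1;\ \cM\otimes M_2(\C),\
\tau\otimes\tr)
\]
is an even triple, with representation $\pi\otimes1$ and grading
$\Gamma=1\otimes\varepsilon_2$. It has the same functions $\Lambda$ and $\zeta$,
and the same commutator norms, as the given one. Apply the even case to it. The
resulting triple is graded by $\bigoplus_n(1\otimes\varepsilon_3)$, which lies in
$\cM_\rtimes$, commutes with the crossed product and anticommutes with
$D_\rtimes$.
\end{proof}

\begin{remark}
Let $D_\N$ be multiplication by $n$ on $\ell^2(\N)$. Up to the order of the tensor
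factors, the operator constructed above is $D\otimes1+\Gamma\otimes D_\N$ in the
even case, and $D\otimes1\otimes\varepsilon_1+1\otimes D_\N\otimes\varepsilon_2$
in the odd case. So the triple is the one of \cite{AGI}, and the applications in
\cite[Section 4]{AGI} to tori, rational rotation algebras, UHF algebras and the
Sierpi\'nski gasket are unchanged.
\end{remark}

\end{document}
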